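\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{cond}{Condition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dist}{dist}

\title{A short proof of the resonance expansion\\ for plasmonic sensing of small objects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
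\maketitle

\begin{abstract}
This paper deals with the field scattered by a plasmonic particle placed near a small dielectric object. Ammari, Ruiz, Yu and Zhang expanded this field over shifted plasmonic resonances and related the shifts to the generalized polarization tensors of the object. We give a short and complete proof of their theorem. When the densities on each particle are measured by the Dirichlet energy inside that particle, the interaction is self-adjoint and its size can be read from one Taylor series. The expansion then follows from the spectral theorem, and the bounds on its remainders from the maximum principle. The same Taylor series gives the shifts to all orders.
\end{abstract}

\noindent{\footnotesize Mathematics Subject Classification: 35R30, 35C20.}

\section{Introduction}

An object much smaller than the wavelength scatters weakly, and its far field reveals little of its shape. Plasmonic sensing gets around this by observing a metallic nanoparticle placed nearby. The resonances of the nanoparticle are visible from far away, and they move in response to the object \cite{anker}.

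A mathematical theory of this effect was proposed by Ammari, Ruiz, Yu and Zhang \cite{ARYZ} for the two-dimensional quasi-static model, with an object of size $\delta\ll1$ at a distance of order one from the sensor. Their main result \cite[Theorems 3.1 and 3.2]{ARYZ} is that the spectral expansion of the scattered field keeps its form in the presence of the object. Each pole is displaced by a shift $\cP_j$, and each numerator changes by $O(\delta^2)$. The shifts are in turn determined by the contracted generalized polarization tensors (CGPTs) of the object \cite[Proposition 3.2 and Corollary 3.1]{ARYZ}.

The proof in \cite{ARYZ}, which is the only one we know of, constructs the Green function of the medium containing the object and transforms the associated layer potential by a spectral expansion of the fundamental solution. It then bounds the interaction operator by a scaling argument and appeals to perturbation theory for each eigenvalue and eigenfunction. The CGPTs are brought in by a separate computation with two multipole expansions. In the inner product used there, the interaction operator is in general not self-adjoint. Moreover, the spectral gaps tend to zero. So a further argument is needed to pass from individual eigenfunctions to the full series.

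In this paper, we use an inner product for which pairing a density with the normal derivative of a harmonic function amounts to integrating it against that function. This identity shows that the interaction operator is self-adjoint. Applied to the Taylor series of the logarithm, it also shows that this operator is $O(\delta^2)$ and that its matrix is made of CGPTs. The main theorem follows by comparing two self-adjoint operators with the same eigenvalues. We need no perturbed Green function, no rescaling and no estimate of the perturbed eigenfunctions. We obtain all the modes at once, with bounds on each remainder and on their sum, and one of the error terms in the far-field formula of \cite{ARYZ} turns out to be unnecessary. The accompanying formulas for the shift require three corrections, listed in Remark \ref{rmk-corrections}. We do not revisit the reconstruction algorithm of \cite{ARYZ}.

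The ingredients have a history. The interior Dirichlet energy is the scalar product of Bergman's spectral theory of composites \cite{bergman}, and it also appears in Grieser's study of plasmonic eigenvalues \cite{grieser}. Systems with two interfaces are symmetrized in \cite{ACKLM} by a different inner product, which couples the interfaces and would here depend on $\delta$. The closest works are \cite{ARYZ2,ACY}, which treat a circular sensor by conformal mapping. In particular, Ammari, Choi and Yu \cite{ACY} eliminate one of two densities as we do, and use the spectral decomposition of the reduced operator. For a circle, the inner product below is a constant multiple of the usual one. Our contribution is to observe that it gives a direct proof for a sensor of any shape.

The plan is as follows. Section \ref{sec-prelim} recalls the standard facts we use and introduces the inner product. Section \ref{sec-forward} proves the expansion of the scattered field and the formula for the shifts. A brief conclusion closes the paper.

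\section{Preliminaries}\label{sec-prelim}

\subsection{Layer potentials and spectral theory}

Let $D\subset\R^2$ be a bounded, simply connected domain of class $\mathcal C^{1,\alpha}$ with outward normal $\nu=(\nu_1,\nu_2)$, and let $G(x,y)=\frac1{2\pi}\log|x-y|$. The single layer potential and the Neumann--Poincar\'e operator are
$$
\cS_D[\varphi](x)=\int_{\p D}G(x,y)\varphi(y)\,d\sigma(y),\qquad
\cK_D^*[\varphi](x)=\int_{\p D}\frac{\p G(x,y)}{\p\nu(x)}\varphi(y)\,d\sigma(y).
$$
Boundary integrals are understood as duality pairings when necessary. The potential $\cS_D[\varphi]$ has the same trace from both sides of $\p D$, and
\begin{equation}\label{jump}
\p_\nu\cS_D[\varphi]\big|_\pm=\big(\pm\tfrac12+\cK_D^*\big)[\varphi].
\end{equation}
The densities in $H^{-1/2}(\p D)$ with mean zero form a Hilbert space $\cH^*(\p D)$ under
$$
(\varphi,\psi)_{\cH^*}=-\int_{\p D}\cS_D[\varphi]\,\overline\psi\,d\sigma .
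$$
On this space $\cK_D^*$ is compact and self-adjoint, and its spectrum lies in $(-\frac12,\frac12)$. For these facts, see \cite{AK,AndoKang,KPS}.

We also use Weyl's inequality, which is immediate from the min-max principle \cite[Section XIII.1]{RS}. For a compact self-adjoint operator $X$ on an infinite-dimensional Hilbert space, let $\kappa_n(X)$ be the $n$th largest positive eigenvalue, counted with multiplicity, or $0$ if there are fewer than $n$. Then
\begin{equation}\label{weyl}
|\kappa_n(X)-\kappa_n(Y)|\le\|X-Y\|.
\end{equation}

\subsection{The interior energy inner product}

Let $\cE(\p D)$ be the space $\cH^*(\p D)$ with the equivalent inner product
$$
\la\varphi,\psi\ra=\big((\tfrac12-\cK_D^*)^{-1}[\varphi],\psi\big)_{\cH^*}.
$$
The operator $\cK_D^*$ is still self-adjoint, and an $\cH^*$-orthogonal basis of its eigenfunctions is still orthogonal. From now on, norms without a subscript refer to $\cE$.

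\begin{lem}\label{lem-key}
If $h$ is real and harmonic near $\overline D$, then $\p_\nu h\in\cE(\p D)$ and, for every $\varphi\in\cE(\p D)$,
$$
\la\varphi,\p_\nu h\ra=\int_{\p D}\varphi\,h\,d\sigma,\qquad \|\p_\nu h\|=\|\nabla h\|_{L^2(D)} .
$$
\end{lem}

\begin{proof}
By the divergence theorem, $\p_\nu h$ has mean zero. The function $w=-\cS_D(\frac12-\cK_D^*)^{-1}[\varphi]$ is harmonic in $D$, and $\p_\nu w|_-=\varphi$ by \eqref{jump}. Green's formula gives $\la\varphi,\p_\nu h\ra=\int_{\p D}w\,\p_\nu h=\int_{\p D}\varphi\,h$. For the second identity, take $\varphi=\p_\nu h$.
\end{proof}

\subsection{Contracted generalized polarization tensors}

In polar coordinates, put $P_n^c=r^n\cos n\theta$ and $P_n^s=r^n\sin n\theta$ for $n\ge1$. The CGPT $M_{m,n}(\lambda,D)$ is the $2\times2$ matrix with entries
\begin{equation}\label{cgpt}
M_{m,n}^{\beta\gamma}=\int_{\p D}P_n^\gamma\,(\lambda-\cK_D^*)^{-1}[\p_\nu P_m^\beta]\,d\sigma
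=\big\la(\lambda-\cK_D^*)^{-1}[\p_\nu P_m^\beta],\p_\nu P_n^\gamma\big\ra,
\end{equation}
where $\beta,\gamma\in\{c,s\}$. The second equality is Lemma \ref{lem-key}. Since $\cK_D^*$ is real and self-adjoint, it shows that $M_{m,n}=M_{n,m}^t$.

\section{The forward problem}\label{sec-forward}

Let $D_1$ (the object) and $D_2$ (the plasmonic particle) be domains as in Section \ref{sec-prelim}. Their permittivities $\eps_1,\eps_2$ differ from the background permittivity $\eps_m>0$. We take $\eps_1>0$; absorbing objects are treated in Remark \ref{rmk-lossy}. The number $\eps_2$ is complex and varies with the frequency. Given the incident potential $u^i(x)=d\cdot x$, $d\in\R^2$, the total potential $u\in H^1_{\rm loc}(\R^2)$ solves
\begin{equation}\label{pde}
\begin{cases}
\Delta u=0&\text{in }\R^2\setminus(\p D_1\cup\p D_2),\\
\eps_m\p_\nu u|_+=\eps_k\p_\nu u|_-&\text{on }\p D_k,\ k=1,2,\\
(u-u^i)(x)=O(|x|^{-1})&\text{as }|x|\to\infty.
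\end{cases}
\end{equation}
We set $\lambda_{D_k}=\frac{\eps_k+\eps_m}{2(\eps_k-\eps_m)}$, so that $|\lambda_{D_1}|>\frac12$. The geometric assumption of \cite{ARYZ} is in force throughout.

\begin{cond}[Intermediate regime]
The object is $D_1=\delta B$ for a fixed domain $B\subset\{|x|<b\}$. The particle $D_2$ has a fixed shape, is centered at $z$, and satisfies $0<C_1\le\dist(0,D_2)\le C_2$. The parameter $\delta$ is small enough that $b\delta\le C_1/2$.
\end{cond}

We abbreviate $\lambda=\lambda_{D_2}$ and $\cK=\cK_{D_2}^*$. Let $(\varphi_j)_{j\ge1}$ be a real $\cH^*$-orthonormal basis with $\cK[\varphi_j]=\lambda_j\varphi_j$, and put
$$
\Pi_j=(\,\cdot\,,\varphi_j)_{\cH^*}\varphi_j,\qquad g_j=\inf_{l\ne j}|\lambda_j-\lambda_l|\le1 .
$$
The $\Pi_j$ are orthogonal projections in $\cE(\p D_2)$. The gap $g_j$ is positive exactly when $\lambda_j$ is simple and isolated, which is the case to which the perturbation argument of \cite{ARYZ} applies. Unless stated otherwise, constants are independent of $\delta$, $\lambda$, $z$ and $j$.

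\subsection{Reduction to a self-adjoint equation}

Define $\cT:\cE(\p D_2)\to\cE(\p D_1)$ and $\cT':\cE(\p D_1)\to\cE(\p D_2)$ by
$$
\cT[\psi]=\p_\nu\cS_{D_2}[\psi]\big|_{\p D_1},\qquad \cT'[\phi]=\p_\nu\cS_{D_1}[\phi]\big|_{\p D_2}.
$$
They are adjoint to each other. Indeed, for real densities, Lemma \ref{lem-key} gives
$$
\la\phi,\cT\psi\ra=\int_{\p D_1}\int_{\p D_2}G(x,y)\phi(x)\psi(y)\,d\sigma(y)\,d\sigma(x)=\la\psi,\cT'\phi\ra .
$$

If $u$ solves \eqref{pde}, the jumps $\phi$ and $\psi$ of $\p_\nu u$ across $\p D_1$ and $\p D_2$ are multiples of $\p_\nu u|_-$, so they have mean zero. By Liouville's theorem,
\begin{equation}\label{ansatz}
u=u^i+\cS_{D_1}[\phi]+\cS_{D_2}[\psi].
\end{equation}
By \eqref{jump}, a function of this form solves \eqref{pde} if and only if
$$
(\lambda_{D_1}-\cK_{D_1}^*)\phi-\cT\psi=f_1,\qquad(\lambda-\cK)\psi-\cT'\phi=f_2,
$$
where $f_k=d\cdot\nu|_{\p D_k}$. The operator $\cM=(\lambda_{D_1}-\cK_{D_1}^*)^{-1}$ is self-adjoint, and its norm is at most $1/\dist(\lambda_{D_1},[-\frac12,\frac12])$, whatever $D_1$ is. Eliminating $\phi=\cM[f_1+\cT\psi]$, we find that \eqref{pde} is equivalent to
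\begin{equation}\label{reduced}
(\lambda-\cK-\cA)\psi=f,\qquad\text{where}\quad\cA=\cT'\cM\cT,\quad f=f_2+\cT'\cM f_1 .
\end{equation}
The interaction operator $\cA$ is visibly self-adjoint. In the notation of \cite{ARYZ}, formula \eqref{ansatz} reads $u=u_{D_1}+\cS_{D_2,D_1}[\psi]$, where $u_{D_1}=u^i+\cS_{D_1}\cM[f_1]$ is the potential in the absence of $D_2$, and $\cS_{D_2,D_1}=\cS_{D_2}+\cS_{D_1}\cM\cT$.

To estimate $\cA$, we introduce the moments
$$
\big(a_{n,c}(\psi),a_{n,s}(\psi)\big)=-\frac1{2\pi n}\int_{\p D_2}\frac{(\cos n\theta,\sin n\theta)}{r^n}\,\psi\,d\sigma
$$
and the operators $\cT_n[\psi]=a_{n,c}(\psi)\,\p_\nu P_n^c+a_{n,s}(\psi)\,\p_\nu P_n^s$, with values in $\cE(\p D_1)$.

\begin{prop}\label{prop-small}
We have $\cT=\sum_{n\ge1}\cT_n$ and $\|\cT_n\|\le Cn(b\delta/C_1)^n$. The operator $\cA$ is compact, and there is a constant $C_0>0$ such that
$$
\|\cA\|+\|f-f_2\|\le\tau:=C_0\delta^2 .
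$$
\end{prop}

\begin{proof}
For $x\in\overline{D_1}$ and $y\in\overline{D_2}$, the Taylor series
$$
G(x,y)=\frac{\log r_y}{2\pi}-\sum_{n\ge1}\frac{1}{2\pi n}\frac{r_x^n}{r_y^n}\cos n(\theta_x-\theta_y)
$$
converges uniformly with all its derivatives. This gives $\cT=\sum\cT_n$. The gradients of $r^{\pm n}\cos n\theta$ and $r^{\pm n}\sin n\theta$ have length $nr^{\pm n-1}$, so Lemma \ref{lem-key} yields
$$
|a_{n,\beta}(\psi)|\le\frac{|D_2|^{1/2}}{2\pi C_1^{n+1}}\|\psi\|,\qquad
\|\p_\nu P_n^\beta\|_{\cE(\p D_1)}\le\sqrt\pi\,n(b\delta)^n .
$$
This is the bound on $\cT_n$. Hence $\cT$ is a norm limit of operators of finite rank, and $\|\cT\|\le C\delta$. Since also $\|f_1\|=|d|\,|D_1|^{1/2}\le C\delta$, the rest follows from \eqref{reduced}.
\end{proof}

\subsection{Expansion of the scattered field}

We can now prove the main result. It is \cite[Theorem 3.1]{ARYZ}, with explicit bounds for the terms written there as $O(\delta^2)$.

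\begin{thm}\label{thm-main}
There are real numbers $\cP_j$ and densities $r_j$, independent of $\lambda$, with the following properties. Whenever $\rho:=\inf_j|\lambda-\lambda_j+\cP_j|>0$, and in particular whenever $\operatorname{Im}\eps_2\neq0$, problem \eqref{pde} has the unique solution $u=u_{D_1}+\cS_{D_2,D_1}[\psi]$, where
\begin{equation}\label{main}
\psi=\sum_{j=1}^\infty\frac{(\nabla u^i(z)\cdot\nu,\varphi_j)_{\cH^*}\,\varphi_j+r_j}{\lambda-\lambda_j+\cP_j}
\end{equation}
and the series converges in norm. The remainders and their total contribution $E(\lambda)=\sum_jr_j/(\lambda-\lambda_j+\cP_j)$ satisfy
\begin{enumerate}
\item[(i)] $|\cP_j|\le3\tau$ and $g_j\|r_j\|\le C\delta^2$ for every $j$;
\item[(ii)] $\|E(\lambda)\|\le C\delta^2(\rho^{-1}+\rho^{-2})$;
\item[(iii)] $\|E(\lambda)\|\le C\delta^2/(g_j\rho)$ if $g_j\ge12\tau$ and $|\lambda-\lambda_j|\le g_j/2$.
\end{enumerate}
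\end{thm}

\begin{proof}
The operator $\cK+\cA$ is compact and self-adjoint, so it has an orthonormal basis of eigenfunctions. Write $\mu_j$ for the eigenvalues and $\widetilde\Pi_j$ for the corresponding projections of rank one. We number them as follows. By \eqref{weyl}, the finitely many $\lambda_j>\tau$ can be paired, in order and to within $\tau$, with the largest eigenvalues of $\cK+\cA$, and the other eigenvalues of $\cK+\cA$ are at most $2\tau$. We treat the $\lambda_j<-\tau$ in the same way. Two countably infinite families remain, one in $[-\tau,\tau]$ and one in $[-2\tau,2\tau]$, and we pair them arbitrarily. Then $\cP_j:=\lambda_j-\mu_j$ satisfies $|\cP_j|\le3\tau$.

For $\rho>0$, the unique solution of \eqref{reduced} is $\psi=\sum_j\widetilde\Pi_jf/(\lambda-\mu_j)$. This is \eqref{main} with $r_j=\widetilde\Pi_jf-\Pi_jf_2$.

Now let $\cK^\sharp=\sum_j\mu_j\Pi_j$ be the operator with the new eigenvalues and the old eigenfunctions. Then
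\begin{equation}\label{E}
\begin{split}
E(\lambda)&=\psi-(\lambda-\cK^\sharp)^{-1}f_2\\
&=(\lambda-\cK-\cA)^{-1}\big[f-f_2+(\cK+\cA-\cK^\sharp)(\lambda-\cK^\sharp)^{-1}f_2\big].
\end{split}
\end{equation}
Both resolvents have norm $1/\rho$, and $\|\cK+\cA-\cK^\sharp\|\le4\tau$. This proves (ii).

Suppose that $g_j\ge12\tau$. Then $|\mu_j-\lambda_j|\le g_j/4$, while $|\mu_l-\lambda_j|\ge3g_j/4$ for $l\ne j$. So $(\lambda-\mu_j)E(\lambda)$ extends holomorphically to the disk $|\lambda-\lambda_j|\le g_j/2$, with the value $r_j$ at $\mu_j$. On the boundary circle we have $\rho\ge g_j/4$, and (ii) gives
$$
\|(\lambda-\mu_j)E(\lambda)\|\le C\delta^2/g_j .
$$
By the maximum principle, this holds in the whole disk. We obtain (iii) and, at $\lambda=\mu_j$, the bound on $r_j$. If $g_j<12\tau$, that bound is trivial, because $\|r_j\|\le\|f\|+\|f_2\|\le C$.
\end{proof}

\begin{rmk}\label{rmk-uniform}
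Suppose that the nonzero eigenvalues of $\cK$ are simple, and fix $\eta>0$. Finitely many of the open disks $|\lambda-\lambda_j|<g_j/2$ cover the spectrum of $\cK$ in $\{|\lambda|\ge\eta\}$. On the rest of this set, $\rho$ is bounded below for small $\delta$. So (ii) and (iii) give $\|E(\lambda)\|\le C_\eta\delta^2/\rho$ for $|\lambda|\ge\eta$ and small $\delta$. Thus all the remainders together amount to one $O(\delta^2)$ term over the smallest denominator, uniformly through the resonances.
\end{rmk}

Taking the dipole moment of \eqref{main} gives the far-field expansion.

\begin{thm}\label{thm-far}
If $\rho>0$, then, as $|x|\to\infty$,
$$
(u-u^i)(x)=\nabla u^i(z)\cdot\big(M+M_{1,1}(\lambda_{D_1},D_1)\big)\nabla_zG(x,z)+O\Big(\frac{\delta^2+\rho^{-1}}{|x|^2}\Big).
$$
Here $M_{1,1}(\lambda_{D_1},D_1)=O(\delta^2)$, and $M=M(\lambda_{D_1},\lambda_{D_2},D_1,D_2)$ has the entries
$$
(M)_{pq}=\sum_{j=1}^\infty\frac{(\nu_p,\varphi_j)_{\cH^*}\int_{\p D_2}y_q\varphi_j\,d\sigma+s_j^{pq}}{\lambda-\lambda_j+\cP_j},\qquad p,q=1,2.
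$$
The numbers $s_j^{pq}$ do not depend on $\lambda$, and {\rm(i)--(iii)} hold with $s_j^{pq}$ in place of $r_j$.
\end{thm}

\begin{proof}
The harmonic function $y\mapsto G(x,y)-\nabla_zG(x,z)\cdot y$ has gradient $O(|x|^{-2})$ on $D_1\cup D_2$. By \eqref{ansatz} and Lemma \ref{lem-key},
$$
(u-u^i)(x)=\Big(\int_{\p D_1}y\,\phi+\int_{\p D_2}y\,\psi\Big)\cdot\nabla_zG(x,z)+O\Big(\frac{\delta\|\phi\|+\|\psi\|}{|x|^2}\Big),
$$
and we have $\|\psi\|\le C/\rho$ and $\|\phi\|\le C\delta(1+\|\psi\|)$. Since $\phi=\cM[f_1+\cT\psi]$, the $q$th component of the dipole moment is $\la\cM f_1,\nu_q\ra+L_q(\psi)$, where
$$
L_q(\psi)=\int_{\p D_2}y_q\psi\,d\sigma+\ell_q(\psi),\qquad\ell_q(\psi)=\la\cM\cT\psi,\nu_q\ra .
$$
By \eqref{cgpt}, the term $\la\cM f_1,\nu_q\ra$ produces $M_{1,1}(\lambda_{D_1},D_1)$. This matrix and the norm of $\ell_q$ are $O(\delta^2)$, because $\|\nu_q\|_{\cE(\p D_1)}=|D_1|^{1/2}$.

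Define $(M)_{pq}$ as $L_q(\psi)$ for $u^i=x_p$. Applying $L_q$ to \eqref{main} gives the stated series, with $s_j^{pq}=L_q(r_j)+\ell_q(\Pi_j\nu_p)=L_q(r_j)+O(\delta^2)$. The total contribution of these remainders is
$$
L_q(E)+\ell_q\big((\lambda-\cK^\sharp)^{-1}\nu_p\big)=L_q(E)+O(\delta^2/\rho),
$$
so (i)--(iii) carry over.
\end{proof}

This contains \cite[Theorem 3.2]{ARYZ}, where the terms of order $|x|^{-2}$ are left implicit. The error $O(\delta^2)$ in that statement is accounted for by the dipole field of $D_1$ alone. The further error $O(\delta^3/\dist(\lambda,\sigma(\cK)))$ allowed there is not needed.

\subsection{The shift $\cP_j$ in terms of the CGPTs}

As in \cite{ARYZ}, put $R_{jl}=(\cA\varphi_l,\varphi_j)_{\cH^*}$ and $a_n^j=(a_{n,c}(\varphi_j),a_{n,s}(\varphi_j))$. We write $M_{m,n}=M_{m,n}(\lambda_{D_1},D_1)$, and recall that $\mu_j=\lambda_j-\cP_j$ is the shifted resonance.

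\begin{prop}\label{prop-shift}
For each $k\ge2$ we have, uniformly in $j$ and $l$,
\begin{equation}\label{Rjl}
R_{jl}=\Big(\frac12-\lambda_j\Big)\sum_{m+n\le k}a_m^jM_{m,n}(a_n^l)^t+O(\delta^{k+1}).
\end{equation}
If $g_j\ge12\tau$, then
\begin{equation}\label{BW}
-\cP_j=R_{jj}+\sum_{n\ge1}Q_{j,n},\qquad
Q_{j,n}=\sum_{l_n\ne j}\cdots\sum_{l_1\ne j}\frac{R_{jl_n}R_{l_nl_{n-1}}\cdots R_{l_1j}}{(\mu_j-\lambda_{l_n})\cdots(\mu_j-\lambda_{l_1})},
\end{equation}
and $|Q_{j,n}|\le\tau(2\tau/g_j)^n$.
\end{prop}

\begin{proof}
By the definition of $\la\cdot,\cdot\ra$ and Proposition \ref{prop-small},
$$
R_{jl}=\Big(\frac12-\lambda_j\Big)\la\cA\varphi_l,\varphi_j\ra=\Big(\frac12-\lambda_j\Big)\sum_{m,n\ge1}\la\cM\cT_n\varphi_l,\cT_m\varphi_j\ra .
$$
By \eqref{cgpt}, the term of index $(m,n)$ equals $a_m^jM_{m,n}(a_n^l)^t$. Its modulus is at most $Cmn(b\delta/C_1)^{m+n}$, since the norms $\|\varphi_j\|$ are bounded. This gives \eqref{Rjl}.

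Formula \eqref{BW} is the classical Brillouin--Wigner series, and we recall its proof. Let $\Gamma=\sum_{l\ne j}\Pi_l/(\mu_j-\lambda_l)$, so that $\|\Gamma\cA\|\le2\tau/g_j<1$. Take $w\ne0$ with $(\mu_j-\cK)w=\cA w$. Applying $\Gamma$ gives $w-\Pi_jw=\Gamma\cA w$, that is, $w=\sum_{n\ge0}(\Gamma\cA)^n\Pi_jw$. In particular $\Pi_jw\ne0$, and we may assume that $\Pi_jw=\varphi_j$. Applying $\Pi_j$ instead gives
$$
-\cP_j\varphi_j=\Pi_j\cA w=\sum_{n\ge0}\Pi_j\cA(\Gamma\cA)^n\varphi_j .
$$
Since $\cA\varphi_l=\sum_iR_{il}\varphi_i$, the terms on the right are $R_{jj}\varphi_j$ for $n=0$ and $Q_{j,n}\varphi_j$ for $n\ge1$. Taking norms gives the bound on $Q_{j,n}$.
\end{proof}

Combining the two formulas, we obtain the relation on which the recovery of the CGPTs rests.

\begin{cor}
For fixed $k\ge2$ and fixed $j$ with $g_j>0$, we have, as $\delta\to0$,
$$
-\cP_j-\sum_{1\le n\le k/2-1}Q_{j,n}=\Big(\frac12-\lambda_j\Big)\sum_{m+n\le k}a_m^jM_{m,n}(a_n^j)^t+O(\delta^{k+1}).
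$$
\end{cor}

\begin{rmk}\label{rmk-corrections}
These formulas correct those of the arXiv version of \cite{ARYZ} in three places. None of the corrections changes the form of the two theorems.
\begin{enumerate}
\item[(a)] The operator $\cA$ enters \eqref{reduced} with a minus sign, as it does in \cite{ACY}, whereas it has a plus sign in \cite{ARYZ}. This is why \eqref{BW} gives $-\cP_j$ and not $\cP_j$.
\item[(b)] The denominators in \eqref{BW} contain the measured resonance $\mu_j$. With $\lambda_j$ in its place, as in \cite{ARYZ}, the identity holds in general only up to $O(\delta^6)$.
\item[(c)] The error $O(\delta^{M+N+1})$ in \cite[Proposition 3.2]{ARYZ} requires summation over $m+n\le M+N$. The range $m\le M$, $n\le N$ omits terms of order $\delta^{\min(M,N)+2}$. The algorithm in \cite{ARYZ} does use the triangular range.
\end{enumerate}
\end{rmk}

\begin{rmk}[Absorbing objects]\label{rmk-lossy}
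Let $\eps_1$ be complex with positive real part. Then $\lambda_{D_1}\notin[-\frac12,\frac12]$, so \eqref{reduced} and Proposition \ref{prop-small} are unchanged. The operator $\cA$ is no longer self-adjoint, and we do not claim that $\cK+\cA$ has a basis of eigenfunctions. The asymptotic expansions nevertheless survive, with their remainders taken together.

Indeed, let $0\le t\le1$. If $\dist(\lambda,\sigma(\cK))>\tau$, a Neumann series gives
$$
\|(\lambda-\cK-t\cA)^{-1}\|\le\big(\dist(\lambda,\sigma(\cK))-\tau\big)^{-1}.
$$
When $g_j\ge12\tau$, the Riesz projection of $\cK+t\cA$ for the circle $|\lambda-\lambda_j|=g_j/2$ is therefore continuous in $t$, and so has constant rank one \cite{kato}. Hence the resolvent of $\cK+\cA$ has exactly one pole $\mu_j$ inside this circle, the pole is simple, and $|\mu_j-\lambda_j|\le\tau$. For the other indices put $\mu_j=\lambda_j$, and define $\cP_j$, $\rho$ and $\cK^\sharp$ as before. Then
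$$
\psi=\sum_{j=1}^\infty\frac{(\nabla u^i(z)\cdot\nu,\varphi_j)_{\cH^*}\,\varphi_j}{\lambda-\lambda_j+\cP_j}+E(\lambda),
$$
with $E$ given by \eqref{E}. If $\dist(\lambda,\sigma(\cK))\ge2\tau$, both resolvents in \eqref{E} have norm at most $3/\rho$, so (ii) holds there. The maximum principle gives (iii) as before. Remark \ref{rmk-uniform}, Proposition \ref{prop-shift}, and Theorem \ref{thm-far} with these bounds on the total remainder follow by the same proofs.
\end{rmk}

\section{Conclusion}

We have derived the resonance expansion of \cite{ARYZ} from one identity for the interior energy, one Taylor series and the spectral theorem. The argument controls the whole series through the resonances and expresses the shifts by the CGPTs to any order. The reduction to the self-adjoint equation \eqref{reduced} uses only that the two particles have disjoint closures. It is therefore also available in the strong interaction regime of \cite{ARYZ2}, for sensors of any shape, although the interaction is then no longer small.

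\end{document}
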